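\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cN{{\mathcal N}} \def\cU{{\mathcal U}} \def\cV{{\mathcal V}}
\def\cX{{\mathcal X}} \def\cY{{\mathcal Y}} \def\cI{{\mathcal I}}
\def\Ind{\operatorname{Ind}} \def\Id{\operatorname{Id}}
\def\per{\operatorname{per}} \def\diag{\operatorname{diag}}

\begin{document}
\title{On the singularities and the partial hyperbolicity of robustly transitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
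Away from homoclinic tangencies, X.~Wen and D.~Yang proved that the singularities of a robustly transitive set are hyperbolic with a common index, and that the set is partially hyperbolic if the vector field is $C^1$-generic. We remove the genericity assumption. We also study the singularities with no assumption on tangencies. More precisely, we give conditions on their eigenvalues that hold in every robustly transitive set, and we prove that for attractors these conditions are necessary and sufficient. In particular, in every dimension $d\ge4$ there are robustly transitive attractors with singularities of different indices, and with non-hyperbolic singularities.
\end{abstract}

\section{Introduction}

A recurring question in Palis' program is which structures on the tangent bundle are forced by a robust property of the dynamics. For vector fields the answer has to allow for the Lorenz attractor, in which a singularity is persistently accumulated by recurrent orbits. In dimension three, Morales, Pacifico and Pujals \cite{MPP} showed that this example is the model: up to reversing time, a robustly transitive set with singularities is a partially hyperbolic attractor, and its singularities are Lorenz-like.

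In higher dimension, results of this kind were obtained under homogeneity assumptions on the periodic orbits \cite{LGW,MM,ZGW}, and then away from homoclinic tangencies \cite{WY}. We ask what is true of the singularities when nothing of the sort is assumed, and whether partial hyperbolicity requires a generic vector field.

\bigskip

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge3$, and $\cX^1(M)$ is the space of $C^1$ vector fields. We write $\varphi_t=\varphi^X_t$ for the flow of $X$ and $\Phi_t$ for its derivative. At a singularity $\sigma$, hyperbolic or not,
$$\lambda_1(\sigma)\le\cdots\le\lambda_d(\sigma)$$
are the real parts of the eigenvalues of $DX(\sigma)$, with multiplicity. The same notation is used for a matrix. The \emph{index} $\Ind$ of a hyperbolic singularity or periodic orbit is the dimension of its contracting bundle. If $\Ind(\sigma)=s$, the \emph{saddle value} of $\sigma$ is $I(\sigma)=\lambda_s+\lambda_{s+1}$. Let $HT$ be the set of vector fields having a hyperbolic periodic orbit with a non-transverse homoclinic orbit.

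A compact invariant set is \emph{transitive} if it is the $\omega$-limit set of one of its points, and \emph{non-trivial} if it is not a single orbit. It is \emph{partially hyperbolic} if $\Phi_t$ has a dominated splitting $E\oplus F$ over it, with both bundles non-zero, such that $E$ is uniformly contracted or $F$ is uniformly expanded.

\begin{Definition}\label{Def:robust}
A compact invariant set $\Lambda$ of $X$ is \emph{robustly transitive} if there are a compact neighborhood $U$ of $\Lambda$ and a $C^1$ neighborhood $\cU$ of $X$ such that the sets $\Lambda_Y=\bigcap_{t\in\RR}\varphi^Y_t(U)$, $Y\in\cU$, are non-trivial and transitive, and $\Lambda_X=\Lambda$. It is a \emph{robustly transitive attractor} if moreover $\varphi_t(U)\subset\operatorname{int}U$ for all large $t$.
\end{Definition}

Our starting point is the following theorem.

\begin{Theorem}[{Wen--Yang \cite[Theorems A and B]{WY}}]\label{Thm:WY}
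Let $\Lambda$ be a robustly transitive set of $X\notin\overline{HT}$. Then its singularities are hyperbolic and share one index. If $X$ also lies in a certain residual subset of $\cX^1(M)$, then $\Lambda$ is partially hyperbolic.
\end{Theorem}

We first describe the singularities of an arbitrary robustly transitive set.

\begin{theoremalph}\label{Thm:necessary}
Let $\Lambda$ be a robustly transitive set of $X\in\cX^1(M)$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There is $1\le a\le d-2$ such that every singularity in $\Lambda$ satisfies
\begin{equation}\label{Equ:Lorenz}
\lambda_a<\lambda_{a+1}<0<\lambda_{a+1}+\cdots+\lambda_d.
\end{equation}
\item[(ii)] Condition (i) holds for $-X$.
\item[(iii)] There are $1\le a<b\le d-2$ such that every singularity in $\Lambda$ satisfies
$$\lambda_a<\lambda_{a+1}<0<\lambda_{b+1}<\lambda_{b+2}.$$
\end{enumerate}
If $\Lambda$ is an attractor, then (i) holds.
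\end{theoremalph}

For $d=3$, case (iii) is empty and \eqref{Equ:Lorenz} is the Lorenz-like condition of \cite{MPP}. The next theorem shows that, in every dimension, the singularities of attractors obey no further restriction.

\begin{theoremalph}\label{Thm:sufficient}
Let $A_1,\dots,A_m$ be real $d\times d$ matrices satisfying \eqref{Equ:Lorenz} with the same $a$. Then on some closed $d$-manifold there is a $C^\infty$ vector field $X$ with a robustly transitive attractor containing singularities $\sigma_1,\dots,\sigma_m$ such that $DX(\sigma_j)$ is conjugate to $A_j$. If all the $A_j$ are hyperbolic, so are all the singularities of the attractor.
\end{theoremalph}

Say that a singularity has \emph{type} $(s,u)$ if exactly $s$ of the numbers $\lambda_i$ are negative and exactly $u$ are positive.

\begin{Corollary}\label{Cor:types}
A finite list of types $(s_j,u_j)$, $s_j+u_j\le d$, occurs among the singularities of a robustly transitive set in dimension $d$ if and only if either $s_j\ge2$ and $u_j\ge1$ for all $j$, or $s_j\ge1$ and $u_j\ge2$ for all $j$. In the first case the set can be taken to be an attractor.
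\end{Corollary}

Thus the indices $1$ and $d-1$ never coexist, while all the indices $2,\dots,d-1$ can. For $d\ge4$, both conclusions of Theorem~\ref{Thm:WY} on singularities fail without the assumption on tangencies.

Under that assumption, on the other hand, genericity is not needed.

\begin{theoremalph}\label{Thm:PH}
For every $X\in\cX^1(M)\setminus\overline{HT}$, every robustly transitive set of $X$ is partially hyperbolic.
\end{theoremalph}

When the set contains a singularity we also obtain, for every such $X$, the finer structure with one-dimensional center bundles that \cite{WY} obtained generically. See Theorem~\ref{Thm:fine}.

\paragraph{Further remarks.}
The works closest to Theorem~\ref{Thm:sufficient} are \cite{BLY} and \cite{ABMR}. Bonatti, Li and Yang \cite{BLY} built a four-dimensional attractor with singularities of different indices which is robustly \emph{chain} transitive. Arbieto, Britto, Morales and Rego \cite{ABMR} gave robustly transitive attractors with hyperbolic singularities that are not sectional hyperbolic, for $d\ge5$; see also \cite{BKR}. They expected such attractors to exist for $d=4$. Theorem~\ref{Thm:sufficient} with $A_1=\diag(-2,-1,-1,4)$ confirms this: at $\sigma_1$, any dominating space of dimension at least two contains the eigenplane of $-1$, where area is contracted.

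Combining a singularity with an expanding map of a torus is an idea of Bonatti, Pumari\~no and Viana \cite{BPV}. Counting itineraries against volume comes from \cite{BV,ABV}, and the growth of an inner radius is used for robust transitivity in \cite{LP,ABMR}. Our construction differs in the plug that carries the singularities, and in a bound on the average passage time that does not depend on the expansion of the gluing map.

Theorem~\ref{Thm:necessary} builds on the analysis of a hyperbolic singularity under a robust domination in \cite{LGW,ZGW,WY,CLYZ}. The last inequality in \eqref{Equ:Lorenz} is proved by the method of Bonatti, D\'\i az and Pujals \cite{BDP}, and it corresponds to the singular volume partial hyperbolicity of da Luz \cite{dL}. What is added here is that one alternative holds for all singularities at once, including the non-hyperbolic ones. We do not decide whether every list of matrices satisfying (iii) can be realized.

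\section{Preliminary}

Except in Section~\ref{Sec:examples}, $X,\Lambda,U,\cU$ are as in Definition~\ref{Def:robust}. The set $\Lambda_Y$ is upper semicontinuous in $Y$. We take $\cU$ open and so small that all the $\Lambda_Y$ lie in one compact subset of $\operatorname{int}U$, and are attractors if $\Lambda$ is. By transitivity, no $Y\in\cU$ has a sink or a source in $U$, singular or periodic.

\paragraph{Linear Poincar\'e flow and domination.}
The tangent flow acts on the unit sphere bundle $SM$. For $e\in S_xM$ let $\cN_e=T_xM/\RR e$. The cocycle $\psi_t$ induced on $\cN$ is the extended linear Poincar\'e flow of \cite{LGW}. We lift a regular point $x$ of $Y$ to $Y(x)/\|Y(x)\|$, and write $\tilde\Lambda_Y\subset SM$ for the closure of the lift of the regular part of $\Lambda_Y$.

An invariant splitting $\cN^{cs}\oplus\cN^{cu}$ is \emph{$T$-dominated of index $i$} if $\dim\cN^{cs}=i$ and $\|\psi_tv\|\le\frac12\|\psi_tv'\|$ for all $t\ge T$ and all unit vectors $v\in\cN^{cs}_e$, $v'\in\cN^{cu}_e$. We call $Y$ \emph{$(T,i)$-dominated} if $\tilde\Lambda_Y$ has such a splitting. We use three standard facts.
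\begin{itemize}
\item $T$-dominated splittings of index $i$ pass to limits of vector fields and of invariant subsets of $SM$, and the bundles converge.
\item A dominated splitting over a compact invariant subset of $SM$ persists, with a uniform $T$, on the invariant sets of nearby vector fields contained in a small neighborhood of that subset.
\item A continuous linear cocycle over a compact set is uniformly contracting if all the Lyapunov exponents of all the ergodic measures are negative.
\end{itemize}

\begin{Lemma}[\cite{GY}; {\cite[Lemma 6.3]{WY}}]\label{Lem:criterion}
Suppose that the singularities in $\Lambda$ are hyperbolic and that $\tilde\Lambda$ has a dominated splitting $\cN^{cs}\oplus\cN^{cu}$ for which $\|\Phi_te\|^{-1}\psi_t|_{\cN^{cs}_e}$ is uniformly contracting. Then $\Phi_t$ has a dominated splitting $T_\Lambda M=E^{ss}\oplus F$, where $E^{ss}$ is uniformly contracted and $\dim E^{ss}=\dim\cN^{cs}$.
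\end{Lemma}

\paragraph{Perturbation lemmas.}
Franks' lemma for flows \cite[Theorem A.1]{BGV} realizes a small perturbation of $\psi_t$ along a periodic orbit by a small perturbation of the vector field, which keeps the orbit and is supported arbitrarily near it. We also need the following.

\begin{Lemma}\label{Lem:perturb}
Let $Y\in\cU$.
\begin{enumerate}
\item[(a)] Given a singularity $\sigma$ and a matrix $A$, one can make $Y$ equal to $x\mapsto Ax$ near $\sigma$, in a chart, by a perturbation supported in a ball of radius $r$ and of $C^1$ size $O(\|A-DY(\sigma)\|)+o(1)$ as $r\to0$.
\item[(b)] There are $Y_n\to Y$ with hyperbolic periodic orbits $\gamma_n\to\Lambda_Y$ in the Hausdorff topology. Given a compact invariant set $K\subsetneq\Lambda_Y$, one can take $Y_n=Y$ near $K$.
\item[(c)] Given hyperbolic singularities $\sigma,\sigma'\in\Lambda_Y$, possibly equal, an arbitrarily small perturbation vanishing near them creates a regular orbit in $U$ from $\sigma$ to $\sigma'$.
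\item[(d)] Let $\mu$ be an ergodic measure on $\Lambda_Y$ which is \emph{regular}, that is, gives no mass to the singularities. There are $Y_n\to Y$ with hyperbolic periodic orbits in $U$ whose invariant probabilities converge to $\mu$.
\end{enumerate}
\end{Lemma}

For (a), add $\chi(x/r)(Ax-Y(x))$, where $\chi$ is a bump function. When $A=DY(\sigma)+\varepsilon\Id$ we say that we \emph{shift $\sigma$ by $\varepsilon$}. This adds $\varepsilon$ to each $\lambda_i(\sigma)$, and makes $\sigma$ hyperbolic if $\varepsilon\ne0$ is small.

Item (b) is the closing lemma \cite{PR} at a point $x$ with $\omega(x)=\Lambda_Y$, followed by Franks' lemma; see \cite[Lemma 2.2]{WY}. The closing perturbation is supported near a compact segment of the orbit of $x$, and neither this segment nor $\gamma_n$ meets $K$. Item (c) is the usual consequence of the connecting lemma \cite{WX}; see the proof of \cite[Lemma 3.1]{WY}. Item (d) is the ergodic closing lemma \cite{W1}.

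\paragraph{Generic results.}

\begin{Proposition}[\cite{ABCDW}; {\cite[Proposition 2.10]{WY}}]\label{Pro:generic}
For generic $Y\in\cU$, the periodic orbits in $U$ are hyperbolic, their indices form an interval, and $\Lambda_Y$ is the homoclinic class relative to $U$ of each of them.
\end{Proposition}

Let $Y$ be generic and $\gamma\subset U$ periodic. Shadowing in horseshoes then gives periodic orbits of $Y$, with the index of $\gamma$, which converge to $\Lambda_Y$ as sets and to $\gamma$ as measures. We regard this as part of the proposition.

\paragraph{Estimates on periodic orbits.}

\begin{Proposition}[\cite{BGV}]\label{Pro:BGV}
Fix $\varepsilon>0$, a dimension, and a bound on the norms of the matrices and their inverses. There is $T$ such that every such periodic linear cocycle of sufficiently large period either has a $T$-dominated splitting, or has an $\varepsilon$-perturbation whose Lyapunov exponents are all equal.
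\end{Proposition}

\begin{Proposition}[\cite{W2,W3}; {\cite[Propositions 2.8 and 2.9]{WY}}]\label{Pro:Wen}
If $X\notin\overline{HT}$, there are $T,l,C,\eta>0$ with the following properties, for every hyperbolic periodic orbit $\gamma$ of every $Y$ near $X$. The hyperbolic splitting of $\psi_t$ over $\gamma$ is $T$-dominated. There is also a $T$-dominated splitting $\cN^{ss}\oplus\cN^c\oplus\cN^{uu}$, with possibly zero bundles, such that $\dim\cN^c\le1$, the exponents of $\cN^{uu}$ are positive, and
$$\prod_{j=0}^{[\per(\gamma)/l]-1}\|\psi_l|_{\cN^{ss}(\varphi_{jl}(p))}\|\le Ce^{-\eta\per(\gamma)}\qquad\text{for all }p\in\gamma.$$
\end{Proposition}

The last tool comes from Shilnikov's bifurcation of a homoclinic loop.

\begin{Lemma}[{\cite[Lemma 3.1]{WY}}]\label{Lem:Shilnikov}
If $Y\in\cU$ has a hyperbolic singularity $\sigma\in\Lambda_Y$ with $I(\sigma)>0$, then $Y$ is a limit of vector fields having a hyperbolic periodic orbit of index $\Ind(\sigma)-1$ in $U$.
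\end{Lemma}

\section{The eigenvalues of the singularities}

In this section we recall what a robust domination implies for hyperbolic singularities, and then prove Theorem~\ref{Thm:necessary}. In the first two lemmas, $\cV\subset\cU$ is an open set of $(T,i)$-dominated vector fields, $1\le i\le d-2$, and $Y\in\cV$.

\begin{Lemma}\label{Lem:escape}
Let $\sigma\in\Lambda_Y$ be a hyperbolic singularity with $\Ind(\sigma)>i$. Then $\lambda_i<\lambda_{i+1}$. For the corresponding splitting $T_\sigma M=E^{ss}_\sigma\oplus F_\sigma$, with $\dim E^{ss}_\sigma=i$, one has
$$W^{ss}(\sigma)\cap\Lambda_Y=\{\sigma\},\qquad\tilde\Lambda_Y\cap T_\sigma M\subset F_\sigma.$$
If $\Ind(\sigma)\le i$, then $\lambda_{i+1}<\lambda_{i+2}$, and the strong unstable manifold of dimension $d-1-i$ meets $\Lambda_Y$ only at $\sigma$.
\end{Lemma}

\begin{proof}
The gap and the equality are \cite[Lemmas 4.1 and 4.3]{WY}. These lemmas go back to \cite{LGW} and assume nothing about tangencies or genericity.

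The inclusion follows as in \cite[Lemma 4.4]{LGW}. Let regular points $x_n\in\Lambda_Y$ tend to $\sigma$, with lifts tending to $e$. If infinitely many lie in $W^u_{loc}(\sigma)$, then $e\in E^u_\sigma\subset F_\sigma$. Otherwise, the points where their orbits last entered a small ball around $\sigma$ accumulate on a regular point $q\in W^s_{loc}(\sigma)\cap\Lambda_Y$. As $q\notin W^{ss}(\sigma)$, the direction of $Y(\varphi_t(q))$ tends to $F_\sigma$. Any cone about $F_\sigma$, in an adapted norm, is forward invariant close enough to $\sigma$, so it contains $Y(x_n)$ for infinitely many $n$. Hence $e\in F_\sigma$.

For the last assertion, reverse time.
\end{proof}

The next argument is taken from \cite{ZGW} and \cite[Section 4]{WY}. We include it because it is not stated there in this generality.

\begin{Lemma}\label{Lem:sameside}
$\Lambda_Y$ cannot contain hyperbolic singularities with $\Ind(\sigma_1)\le i<\Ind(\sigma_2)$.
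\end{Lemma}

\begin{proof}
Suppose it does. By Lemma~\ref{Lem:perturb}(a),(c), we may assume that $Y$ is linear near both singularities and that there is a point $y\in\Lambda_Y\cap W^u(\sigma_2)\cap W^s(\sigma_1)$. A dense orbit of $\Lambda_Y$ cuts a local section at $y$ in points $y_n\ne y$ tending to $y$. Let $v$ be a limit direction of $y_n-y$. Its class $[v]\in\cN_y$ is non-zero. We show that $[v]\in\cN^{cu}_y$. Reversing time gives $[v]\in\cN^{cs}_y$, a contradiction.

Moving $y$, $y_n$ and $v$ by the flow, we may assume that $y\in E^u_{\sigma_2}$ and that its backward orbit is well inside the linear chart $E^{ss}\oplus F$ at $\sigma_2$. Suppose that $v\notin F$. Then the $E^{ss}$-component of $y_n$ is non-zero, tends to $0$, and bounds $|y_n-y|$ up to a constant. Follow $y_n$ backward until this component has a fixed small norm. The time needed tends to infinity. Since $\lambda_i<\lambda_{i+1}$, the orbit stays in the chart and the $F$-component of its end point tends to $0$. In the limit we get a point of $\Lambda_Y\cap W^{ss}(\sigma_2)$ other than $\sigma_2$, against Lemma~\ref{Lem:escape}. So $v\in F$.

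The space $F/\RR Y(y)$ has the dimension of $\cN^{cu}_y$. Under $\psi_{-t}$ its vectors grow at exponential rate at most $-\lambda_{i+1}$. All other vectors grow at rate at least $-\lambda_i$, because $Y$ lies in $F$ along the backward orbit of $y$. By domination, vectors outside $\cN^{cu}_y$ grow faster under $\psi_{-t}$ than vectors inside. If the two spaces were different, each would contain a vector outside the other, and these comparisons would conflict. Hence $[v]\in\cN^{cu}_y$.
\end{proof}

A domination on $\tilde\Lambda$ need not persist, because $\tilde\Lambda_Y$ is not upper semicontinuous. We recover semicontinuity without changing the eigenvalues. Fix a finite non-empty set $S$ of singularities in $\Lambda$. Call a sequence $Y_n\to X$ \emph{admissible} if each point of $S$ is a limit of singularities of $Y_n$.

\begin{Lemma}\label{Lem:saturated}
After replacing $X$ by an element of $\cU$ that vanishes on $S$ with the same linear parts, the following holds: for every admissible sequence, all limit points of $\tilde\Lambda_{Y_n}$ belong to $\tilde\Lambda$.
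\end{Lemma}

\begin{proof}
We use genericity under a constraint, in the spirit of \cite{GXYZ}. The set
$$\cY=\{Y\in\cU:\ Y(\sigma)=0,\ DY(\sigma)=DX(\sigma)\text{ for all }\sigma\in S\}$$
is a Baire space. Let $K(Y)\subset\tilde\Lambda_Y$ be the closure of the lifts of the hyperbolic periodic orbits in $U$. The map $K$ is lower semicontinuous on $\cY$, so it has a point of continuity. We take this point as the new $X$.

Let $Y_n$ be admissible and let $e_n\in\tilde\Lambda_{Y_n}$ tend to $e$. By Lemma~\ref{Lem:perturb}(b), applied so as to keep the singularities converging to $S$, we may assume that $e_n$ is tangent to a hyperbolic periodic orbit $\gamma_n\subset U$. Conjugating by diffeomorphisms that tend to the identity in $C^2$, we may assume that $Y_n$ vanishes on $S$. By Lemma~\ref{Lem:perturb}(a) we restore the linear parts, in balls disjoint from $\gamma_n$. Now $Y_n\in\cY$, $Y_n\to X$ and $e_n\in K(Y_n)$. Thus $e\in K(X)\subset\tilde\Lambda$.
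\end{proof}

\begin{proof}[The proof of Theorem~\ref{Thm:necessary}]
Counting the values of $a$ and $b$, there are finitely many alternatives. If each failed at some singularity, all would fail on a finite set. So it suffices to find one that holds on a given finite set $S$. We may then take $X$ as in Lemma~\ref{Lem:saturated}.

Let $\cI\subset\{1,\dots,d-2\}$ be the set of indices of the dominated splittings over $\tilde\Lambda$. If periodic orbits of an admissible sequence converge to $\Lambda$, then their lifts converge to $\tilde\Lambda$ and their periods tend to infinity. Such orbits exist by Lemma~\ref{Lem:perturb}(b), and small perturbations cannot turn them into sinks or sources. By Proposition~\ref{Pro:BGV} and Franks' lemma they are uniformly dominated. So $\cI\ne\emptyset$.

Let $\cV$ be the open set of vector fields at distance less than $\delta$ from $X$ that have a hyperbolic singularity at distance less than $\delta$ from each point of $S$. By Lemma~\ref{Lem:saturated}, for small $\delta$ there is $T$ such that every $Y\in\cV$ is $(T,i)$-dominated for every $i\in\cI$. Small non-zero shifts of all the points of $S$ produce elements of $\cV$.

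\begin{Claim}
For each $i\in\cI$, either $\lambda_i<\lambda_{i+1}<0$ at all points of $S$, or $0<\lambda_{i+1}<\lambda_{i+2}$ at all points of $S$. For an attractor the first case holds.
\end{Claim}

\begin{proof}[Proof of the Claim]
Shifts do not change the differences of the $\lambda_j$. If $\lambda_{i+1}(\sigma)\le0$, a negative shift and Lemma~\ref{Lem:escape} give $\lambda_i<\lambda_{i+1}$. If $\lambda_{i+1}(\sigma)\ge0$, a positive shift gives $\lambda_{i+1}<\lambda_{i+2}$.

So if $\lambda_{i+1}(\sigma)=0$, exactly one eigenvalue lies on the imaginary axis, and it is $0$. Making $X$ linear near $\sigma$ creates a segment of singularities. Shift two of them in opposite directions, and shift the rest of $S$. This gives an element of $\cV$ with singularities of indices $i$ and $i+1$, against Lemma~\ref{Lem:sameside}. Hence $\lambda_{i+1}\ne0$ on $S$, and by the same lemma its sign is constant.

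An attractor contains the unstable manifolds of its singularities, so for an attractor Lemma~\ref{Lem:escape} excludes the positive sign.
\end{proof}

If both cases of the Claim occur in $\cI$, we have (iii). Otherwise, reversing time if necessary, only the first occurs. Put $a=\max\cI$. It remains to prove the last inequality of \eqref{Equ:Lorenz}. Suppose that $\lambda_{a+1}+\cdots+\lambda_d\le0$ at some $\sigma\in S$.

Take $Y_n\to X$, equal to $X$ near $S$, with hyperbolic periodic orbits $\gamma_n\to\Lambda$. Shift the points of $S$ by $-1/n$, away from $\gamma_n$. There is now $t_n>0$ such that the function
$$f_n=\log\|\wedge^{d-a}\Phi_{t_n}\|$$
is negative at $\sigma$. It is continuous in the point and in the vector field.

We make three more perturbations, so small that $\gamma_n$ persists and moves by less than $1/n$. First, create a homoclinic loop of $\sigma$ in $U$ by Lemma~\ref{Lem:perturb}(c). In the linear chart there are arbitrarily long orbit segments whose ends are arbitrarily close to an incoming and an outgoing point of the loop. Second, close one of them along the loop, by perturbing in two flow boxes. The measure of the resulting periodic orbit is close to the Dirac mass at $\sigma$, so $f_n$ has negative average on it; we may take this orbit hyperbolic. Third, pass to a generic vector field $Z_n$.

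The sequence $Z_n$ is admissible, lies in $\cV$ for large $n$, and $\Lambda_{Z_n}\to\Lambda$. By Proposition~\ref{Pro:generic}, $Z_n$ has a periodic orbit $\gamma_n'$ on which $f_n$ has negative average, with $\gamma_n'\to\Lambda$.

Let $\cN^{cs}\oplus\cN^{cu}$ be the splitting of index $a$ over $\gamma_n'$. The exponents of $\cN^{cu}$, together with $0$, are $d-a$ of the exponents of the tangent flow. So their sum is negative. By domination, all the exponents of $\cN^{cs}$ are negative.

For any fixed $T'$ and all large $n$, the bundle $\cN^{cu}$ over $\gamma'_n$ has no $T'$-dominated splitting. Otherwise we would obtain in the limit an element of $\cI$ larger than $a$. By Proposition~\ref{Pro:BGV}, a perturbation of size tending to $0$ makes the exponents of $\cN^{cu}$ equal. Their common value is at most $o(1)$, and a small homothety makes it negative. The angle between the two bundles is bounded below, so we may leave the cocycle on $\cN^{cs}$ unchanged. Franks' lemma now gives an element of $\cU$ with a sink in $U$, a contradiction.
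\end{proof}

\section{Attractors with prescribed singularities}\label{Sec:examples}

In this section we prove Theorem~\ref{Thm:sufficient}. We place the singularities in a plug that is entered through a torus and left through finitely many discs. The discs are then wrapped over the torus with a large expansion $N$.

\paragraph{The plug.}
Put $k=d-a-1\ge1$. For a matrix $B$, let $m^-(B)$ and $m^+(B)$ be the minimum and the maximum of $\langle Bv,v\rangle$ over unit vectors. Each $A_j$ is conjugate to a matrix $B\oplus C$, where $C$ acts on $\RR^a$ and carries $\lambda_1,\dots,\lambda_a$. Write $B=B^s\oplus B^u$, separating negative from non-negative real parts. By \eqref{Equ:Lorenz}, the size $s_j$ of $B^s$ lies in $\{1,\dots,k\}$. Rescaling real Jordan bases, we find $\kappa\in(0,1)$ such that for every $j$
\begin{equation}\label{Equ:adapted}
m^+(C)<m^-(B),\qquad m^+(B^s)<-\kappa<m^-(B^u),\qquad\operatorname{tr}B>\kappa.
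\end{equation}

Let $v$ be a smooth vector field on $\RR/\ZZ$ whose zeros are $m$ sources and $m$ sinks, near which it is linear with slopes $k+1$ and $-1$ respectively. For $y=(x,z)\in\TT^k\times\RR$ put
$$Z_0(x,z)=(v(x_1),\dots,v(x_k),-z).$$
The linear part of $Z_0$ at a zero is $B_0=-\Id_s\oplus(k+1)\Id_{k+1-s}$, and each $s\in\{1,\dots,k+1\}$ occurs at least $m$ times. The zeros with $s=k+1$ are sinks; we call the others \emph{saddles}. Assign the pairs $(B,C)$ coming from the $A_j$ to distinct saddles with $s=s_j$. To every other saddle assign $(B_0,-2\Id)$, which also satisfies \eqref{Equ:adapted}.

Choose $\delta<1/4$ so that $Z_0$ is linear on disjoint balls of radius $4\delta$ about its zeros. The open balls of radius $3\delta$ about the sinks are the \emph{holes}. Put $r=\delta/(k+1)$. For a saddle $\sigma$, let $Q_\sigma=Q^s\times Q^u$ be the closed cube of side $2r$ centered at $\sigma$. In coordinates $y=(y^s,y^u)$ centered at $\sigma$, replace $Z_0$ by
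$$Z(y)=\big((1-\chi(|y|))B_0+\chi(|y|)B\big)y.$$
Here $\chi$ is smooth with values in $[0,1]$, equals $1$ near $0$, and vanishes on $[r/4,\infty)$. Cutting off on a logarithmic scale, we make $\sup|t\chi'(t)|$ as small as we wish. Then on $Q_\sigma$ the matrix $DZ$ is as close as we wish to a convex combination of $B_0$ and $B$. If $B$ is hyperbolic, these combinations are invertible and $Z$ has no new zero in $Q_\sigma$.

Take $L>1$ with $-L<m^-(DZ)$ everywhere. Let $C(y)$ be a smooth family of matrices which equals the assigned $C$ at each saddle, is a convex combination of $C$ and $-L\Id$ in a small ball where $Z=By$, and equals $-L\Id$ outside these balls. On $\TT^k\times\RR\times\RR^a$ define
$$X(y,w)=(Z(y),C(y)w).$$
Its linear part at $(\sigma,0)$ is $B\oplus C$. For all $y$,
\begin{equation}\label{Equ:gap}
m^+(C(y))<\min\{m^-(DZ(y)),-\kappa\}.
\end{equation}
Let $D=\{|w|\le\rho\}$, with $\rho$ small. For $w\in D$ we have $DX=DZ\oplus C(y)+O(\rho)$. Let $q$ be the symmetric bilinear form with $q(u,u)=|u^s|^2+|u^w|^2-|u^u|^2$. By \eqref{Equ:adapted} and convexity, suitable choices of $\chi$ and then of $\rho$ give, on each $Q_\sigma\times D$,
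\begin{equation}\label{Equ:box}
\operatorname{div}Z>\kappa,\qquad q(DX\,u,u)<-\kappa\,q(u,u)\quad\text{for }u\ne0.
\end{equation}

Let $W$ be $\TT^k\times[-\delta,1]$ minus the holes, and let $E$ be the part of the boundaries of the holes where $z\ge-\delta$. The \emph{plug} and its \emph{entrance} are
$$P=W\times D,\qquad\Sigma=\TT^k\times\{1\}\times D.$$
The field $X$ points strictly outward on $E\times D$, and strictly inward on the other faces of $P$.

\paragraph{The gluing.}
Let $E'\supset E$ be the part of the boundaries of the holes where $z>-2\delta$. Its closure is a finite disjoint union of $k$-discs, so it has a smooth embedding $\iota$ into the unit ball of $\RR^k$. Choose a linear map $\ell:\RR^k\to\RR^a$ that is injective on $\ZZ^k$, with $\|\ell\|<2^{-L}\rho/4$. This is possible even for $a=1$, using rationally independent coefficients. For $N\ge2$ and $0<\nu<2^{-L}/8$ define
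$$G(e,w)=\big(N\iota(e)\bmod\ZZ^k,\ 1,\ \ell(\iota(e))+\nu w\big)\in\Sigma,\qquad e\in E',\ |w|<2\rho.$$
Suppose that $e\ne e'$ give the same first coordinate. Then $\ell(\iota(e))-\ell(\iota(e'))=\ell(n)/N$ for some $n\in\ZZ^k$ with $0<|n|\le2N$. These are finitely many non-zero vectors. So for $\nu$ small, depending on $N$, the map $G$ is an open embedding.

Consider the region $\{-2\delta<z\le2,\ y\notin\text{holes},\ |w|<2\rho\}$. Identify each $(e,w)$, $e\in E'$, with the point $\varphi_{-\log2}(G(e,w))$ of the face $z=2$, and discard the rest of that face. Using flow collars, we obtain an open $d$-manifold on which $X$ is smooth and forward complete. The map $G$ is the transition from the exit to $\Sigma$.

The union of $P$ and of the orbit segments from $E\times D$ to $\Sigma$ is compact and forward invariant, and every orbit reaches $\operatorname{int}P$ within a bounded time. Let $U$ be a compact neighborhood of this union. Then $\varphi_t(U)\subset\operatorname{int}U$ for large $t$. Let $M$ be the double of a compact smooth domain containing $U$ in its interior, and extend $X$ to $M$. We will show that for large $N$ and small $\nu$ the maximal invariant set $\Lambda$ in $U$ is robustly transitive.

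Let $Y$ be $C^1$ close to $X$, where the closeness may depend on $N$ and $\nu$. An orbit of $\Lambda_Y$ consists of passages through $P$ and of transitions $G_Y:E\times D\to\Sigma$, and $G_Y$ is $C^1$ close to $G$. For estimates in the plug we extend $Y|_P$ across the holes, keeping it $C^1$ close to $(Z,Cw)$. \emph{The constants $\theta,c,c_1,c_2,c_3,L_1$ below depend only on the plug and on $\iota$, not on $N$, $\nu$ or $Y$.}

\paragraph{The passage through the plug.}

\begin{Lemma}\label{Lem:time}
An orbit segment of $Y$ in $P$ spends a uniformly bounded time outside the boxes $Q_\sigma\times D$. A backward orbit that stays in $P$ eventually stays in one box.
\end{Lemma}

\begin{proof}
When $x_i$ is at distance at least $r/2$ from the zeros of $v$, its derivative is close to $v(x_i)$. So $x_i$ travels at most once, and in bounded time, from the $r$-neighborhood of a source to that of a sink. In the same way $z$ enters $[-r,r]$ in bounded time and does not leave it. Finally, the cubes of side $2r$ about the sinks lie in the holes.
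\end{proof}

A subset of $\Sigma$ is \emph{horizontal} if it is the graph of a $1$-Lipschitz map from a subset of $\TT^k$ to $D$. A \emph{horizontal disc of radius $R$} is the image in $\Sigma$ of the graph of a $C^1$, $1$-Lipschitz map from an open ball of radius $R$ in $\RR^k$ to $D$. For $R\le1/4$ it is a horizontal set. We write $\Delta$ for the difference of the coordinates of two points, measured along a shortest segment.

\begin{Lemma}\label{Lem:graph}
There is $\theta>0$ such that, for any horizontal set $\Gamma$, the union of the orbit segments in $P$ starting on $\Gamma$ is the graph of a $\theta^{-1}$-Lipschitz map from a subset of $W$ to $D$.
\end{Lemma}

\begin{proof}
Let $c_1$ bound $2|Y|$ on $P$, and fix $\theta<1/(1+2c_1)$. Suppose that two orbits satisfy $|\Delta y|=\theta|\Delta w|\ne0$ at some time. Averaging $DY$ over the segment between them, we get
$$\frac{d}{dt}\log\frac{|\Delta y|}{|\Delta w|}\ge\min_y\big(m^-(DZ(y))-m^+(C(y))\big)-O(\rho)-O(\theta^{-1}\|Y-X\|_{C^1}).$$
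By \eqref{Equ:gap} this is positive, for $\rho$ small and $Y$ close to $X$. So the inequality $|\Delta y|\le\theta|\Delta w|$ is preserved backward in time.

Suppose that two points of the union satisfy $|\Delta y|<\theta|\Delta w|$. Follow both backward until one reaches $\Sigma$. At that moment $|\Delta y|\le\theta b$, where $b=|\Delta w|>0$. The other point has $z\ge1-\theta b$, and $|\dot z|\ge1/2$ there. So it reaches $\Sigma$ after moving by at most $c_1\theta b$. The two starting points on $\Gamma$ therefore satisfy
$$|\Delta x|\le(1+c_1)\theta b<(1-c_1\theta)b\le|\Delta w|,$$
which is impossible for a horizontal set.
\end{proof}

Let $\Gamma$ be a horizontal disc of radius at most $1/4$, parametrized by $x$. Let $\tau(x)\le\infty$ be the time at which the orbit leaves $P$. On the open set where $\tau$ is finite put $f(x)=\iota(e)$, where $(e,w)$ is the exit point. The map $f$ is $C^1$, and it is injective by Lemma~\ref{Lem:graph}.

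\begin{Lemma}\label{Lem:passage}
There are $c\in(0,1/4)$ and $L_1>0$ such that:
\begin{enumerate}
\item[(a)] $\tau$ is finite almost everywhere, and $|\det Df|\ge ce^{\kappa\tau}$;
\item[(b)] if $\Gamma$ is defined over $B(x,r')$ and $0<r'\le ce^{-L_1\tau(x)}$, then $f$ is defined on this ball and its image contains $B(f(x),ce^{-L_1\tau(x)}r')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The orbit segments from $\Gamma$ form an immersed $C^1$ manifold of dimension $k+1$. By Lemma~\ref{Lem:graph} it is a $C^1$ graph $w=h(y)$ with $\|Dh\|\le\theta^{-1}$. The motion on it is given by $\dot y=Z_h(y)$, where $Z_h(y)$ is the $y$-component of $Y(y,h(y))$. Since $Z$ does not depend on $w$, the field $Z_h$ is $C^1$ close to $Z$ on its domain, uniformly in $\Gamma$.

By \eqref{Equ:box}, Lemma~\ref{Lem:time} and Liouville's formula, the injective map $(x,t)\mapsto y(t)$ has Jacobian at least a constant times $e^{\kappa t}$. As $W$ has finite volume, $\{\tau=\infty\}$ has measure zero. The Jacobian of $f$ is obtained from this one at $t=\tau$ by dividing by the normal speed at $E$ and multiplying by the Jacobian of $\iota$. This proves (a).

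Let $L_1$ bound $\|DY\|$ and $\|DZ_h\|$. In the holes the motion of $y$ is close to the contraction $\dot y=-y$. So at time $\tau(x)+1$ the extended orbit of $x$ is at depth at least $\delta$ in a hole. For small $c$, Gronwall's inequality shows that all the orbits starting over $B(x,r')$ are then in this hole. Thus $\tau\le\tau(x)+1$ on the ball. The inverse of $f$ is a holonomy of $Z_h$ between two uniformly transverse sections, so $\|Df^{-1}\|\le c^{-1}e^{L_1\tau(x)}$ on the ball, after reducing $c$. Lifting the segments that start at $f(x)$ gives (b).
\end{proof}

Let $g$ be the return map of $Y$ to $\Sigma$, defined where the exit time is finite. It is injective. Lifting the first coordinate of $G_Y$ to a map close to $N\iota$, we get a lift $\hat g$ with values in $B(0,2N)\times D$.

By Lemma~\ref{Lem:graph}, the exit points of a horizontal set satisfy $|\Delta w|\le c_2|\Delta\iota|$. Take $\nu c_2<1/4$. Then their images under the lift of $G_Y$ satisfy
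\begin{equation}\label{Equ:glue}
|\Delta x|\ge\tfrac N2|\Delta\iota|,\qquad|\Delta w|\le\tfrac12|\Delta\iota|.
\end{equation}
In particular, $\hat g$ sends a horizontal set to a $\frac12$-Lipschitz graph over a subset of $\RR^k$.

\begin{Proposition}\label{Pro:growth}
Let $R=2\sqrt k$. If $N$ is large, then every horizontal disc has a forward image under $g$ that contains a horizontal disc of radius $R$.
\end{Proposition}

\begin{proof}
We may assume that the disc $\Gamma$ lies over $B(x_0,2r_0)$ with $2r_0\le1/4$. Its images are locally horizontal discs, so by Lemma~\ref{Lem:passage}(a) all the iterates of $g$ are defined almost everywhere on $\Gamma$. Let $\tau_j$ be the exit time of the $j$-th iterate, and $\tau^{(n)}=\tau_0+\cdots+\tau_{n-1}$.

Partition $\RR^k$ into half-open cubes of side $1/2$. Each embeds isometrically in $\TT^k$, and at most $(10N)^k$ of them meet $B(0,2N)$. Divide $\Gamma$ into at most $(10N)^{kn}$ measurable pieces, according to the cubes over which the points $\hat g\circ g^j$, $0\le j<n$, lie. By induction, the first $n$ images of each piece are horizontal sets. So on each piece the $x$-coordinate of $g^n$ is injective, and its image has volume at most $1$. By Lemma~\ref{Lem:passage}(a) and \eqref{Equ:glue}, its Jacobian is at least $(c(N/2)^k)^ne^{\kappa\tau^{(n)}}$. Summing over the pieces,
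\begin{equation}\label{Equ:moment}
\int_{B(x_0,2r_0)}e^{\kappa\tau^{(n)}}\,dx\le c_3^n,\qquad c_3=20^k/c.
\end{equation}
The powers of $N$ have cancelled. We may therefore fix $N$ so that
$$b:=\frac{Nc^2}{2R}\,c_3^{-2L_1/\kappa}>1.$$

Given $n$, by \eqref{Equ:moment} there is a point $p\in\Gamma$ over $B(x_0,r_0)$ with $e^{\kappa\tau^{(n)}}\le c_3^n/V$, where $V$ is the volume of that ball. It is the center of a horizontal disc of radius $r_0$ in $\Gamma$. Suppose that $g^j(\Gamma)$ contains a horizontal disc of radius $r_j<R$ centered at $g^j(p)$. Apply Lemma~\ref{Lem:passage}(b) with $r'=ce^{-L_1\tau_j}r_j/R$, and then \eqref{Equ:glue}. We find in $g^{j+1}(\Gamma)$ a horizontal disc centered at $g^{j+1}(p)$, of radius
$$r_{j+1}=\frac{Nc^2}{2R}\,e^{-2L_1\tau_j}\,r_j.$$
If the radius $R$ is not reached in $n$ steps, then $R>r_n\ge r_0V^{2L_1/\kappa}b^n$. This is false for large $n$.
\end{proof}

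\paragraph{Robust transitivity.}
For $X$ itself, the map $f$ depends neither on $\Gamma$ nor on $N$, and $g$ is a skew product over $x\mapsto Nf(x)$ that contracts the fibers. Fix a small closed ball in the domain of $f$. For large $N$, its image under $Nf$ contains an integer translate of it, and the inverse branch is a contraction. We get a repelling fixed point $x_*$ of the base map, and above it a hyperbolic fixed point of $g$. Its stable manifold contains the whole fiber over $x_*$, and its unstable space has slope at most $1/2$.

Let $\gamma$ be the corresponding periodic orbit, $\gamma_Y$ its continuation, and $H_Y=\overline{W^u(\gamma_Y)}\subset\Lambda_Y$.

\begin{Lemma}\label{Lem:class}
$H_Y$ is a non-trivial transitive set.
\end{Lemma}

\begin{proof}
The manifold $W^s(\gamma_Y)$ contains a graph $x=\xi(w)$, $w\in D$, in $\Sigma$, with $\xi$ close to the constant $x_*$ in $C^1$. This graph meets every horizontal disc $w=h(x)$ of radius $R$ transversely, because $\xi\circ h$ is a contraction of a small ball about a lift of $x_*$.

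The local unstable manifold of $\gamma_Y$ cuts $\Sigma$ in a horizontal disc. By Proposition~\ref{Pro:growth}, each of its subdiscs contains a transverse homoclinic point. So $H_Y$ is the homoclinic class of $\gamma_Y$, which is transitive.
\end{proof}

\begin{Lemma}\label{Lem:whole}
$\Lambda_Y=H_Y$ for all $Y$ close to $X$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{Pro:growth} for $X$, the manifold $W^u(\gamma)$ contains a horizontal disc $\Gamma_1$ of radius $R$. It projects onto $\TT^k$. Let $p\in\Lambda_Y$. By Lemma~\ref{Lem:time} there are two cases.

\medskip\noindent
\emph{Case 1: the backward orbit of $p$ meets $\Sigma$ at arbitrarily large times.}
For $X$, the bundle tangent to the $w$-fibers is invariant. In the plug it is contracted, and dominated by the quotient cocycle, by \eqref{Equ:gap}. A transition multiplies it by $\nu$, and acts on the quotient with an inverse that is bounded independently of $\nu$. So for small $\nu$ the set $\Lambda$ is partially hyperbolic, and the fibers are contained in its strong stable leaves.

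Because of $\Gamma_1$, the leaf of each point of $\Lambda\cap\Sigma$ meets $W^u(\gamma)$ transversely within distance $2\rho$. Compact parts of strong stable leaves and of unstable manifolds vary continuously with the point and the vector field \cite{HPS}. By compactness and the upper semicontinuity of $\Lambda_Y$, the leaf of each point of $\Lambda_Y\cap\Sigma$ meets $W^u(\gamma_Y)$ within leaf distance $3\rho$. Apply this at the visits of the backward orbit of $p$ to $\Sigma$, and flow forward. We obtain $p\in H_Y$.

\medskip\noindent
\emph{Case 2: the backward orbit of $p$ eventually stays in a box $Q=Q^s\times Q^u\times D$.}
Orbits of $Y$ leave $Q$ only through the faces $y^u\in\partial Q^u$, and they cross these faces strictly outward. Replacing $p$ by an earlier point, we may assume that its backward orbit lies in $Q$ and that $y^u(p)\in\operatorname{int}Q^u$.

Let $y^s_0\in Q^s$ be the point of the $z$-axis with $z=r/2$. The backward $Z$-orbits of $\{y_0^s\}\times2Q^u$ lie where $Z=Z_0$, and they reach $z=1$ in a small ball of $\TT^k$. The disc $\Gamma_1$ has a sheet over this ball. So $W^u(\gamma)$ contains a graph over $2Q^u$ with values in the interior of $Q^s\times D$. Consequently $W^u(\gamma_Y)$ contains a graph $\Gamma_2\subset Q$ over $Q^u$.

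Fix $t>0$. Flow each point of $\Gamma_2$ for time $t$, stopping it if it reaches an exit face, and record its final $y^u$-coordinate. This is a continuous map of $Q^u$ to itself which is the identity on the boundary, so it is onto. Hence some orbit from $\Gamma_2$ stays in $Q$ for time $t$ and ends at a point $p_t$ with $y^u(p_t)=y^u(p)$.

Let $u$ be the difference between this orbit segment and the segment of length $t$ ending at $p$. The box is convex and \eqref{Equ:box} persists for $DY$. So $\frac{d}{dt}q(u,u)\le-2\kappa q(u,u)$, and
$$|p_t-p|^2=q(p_t-p,p_t-p)\le e^{-2\kappa t}(\operatorname{diam}Q)^2.$$
Since $p_t\in W^u(\gamma_Y)$, we conclude that $p\in H_Y$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{Thm:sufficient}]
Choose in this order the plug, $N$, $\nu$ and the neighborhood of $X$. By Lemmas~\ref{Lem:class} and~\ref{Lem:whole}, $\Lambda$ is a robustly transitive attractor. Its singularities are the zeros of $X$ in $P$. They include the points $(\sigma,0)$, which have the assigned linear parts, and there are no others when the $A_j$ are hyperbolic.
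\end{proof}

\begin{proof}[The proof of Corollary~\ref{Cor:types}]
Cases (i) and (iii) of Theorem~\ref{Thm:necessary} give $s\ge2$ and $u\ge1$ at every singularity, and case (ii) is symmetric. Conversely, suppose that $s_j\ge2$ and $u_j\ge1$ for all $j$. Let $A_j$ be diagonal, with one entry $-2$, with $s_j-1$ entries $-1$, with $u_j$ entries $d$, and with its other entries $0$. Then Theorem~\ref{Thm:sufficient} applies with $a=1$. For the other case, reverse time.
\end{proof}

\section{Partial hyperbolicity}

In this section $X\notin\overline{HT}$, and $\cU$ is so small that Proposition~\ref{Pro:Wen} holds on it. By Theorem~\ref{Thm:WY}, the singularities in $\Lambda$, if any, are hyperbolic with a common index $s$. We follow the scheme of \cite[Sections 5 and 6]{WY}. There, genericity makes the periodic orbits of different perturbations coexist in $\Lambda$. Here we consider only periodic orbits that approximate the whole of $\Lambda$, and we order the perturbations so that these orbits survive.

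Let $J$ be the set of integers $i$ for which there are $Y_n\to X$ with hyperbolic periodic orbits of index $i$ converging to $\Lambda$. By Lemma~\ref{Lem:perturb}(b), it is a non-empty subset of $\{1,\dots,d-2\}$. Put $\alpha=\min J$ and $\beta=\max J$. By Proposition~\ref{Pro:Wen}, $X$ is $(T,i)$-dominated for every $i\in J$. So $\tilde\Lambda$ has a dominated splitting
$$\cN^s\oplus\cN^0\oplus\cN^u,\qquad\dim\cN^s=\alpha,\quad\dim\cN^u=d-1-\beta,$$
where $\cN^0$ may be zero.

\begin{Theorem}\label{Thm:fine}
The following statements hold, as do their analogues for $-X$.
\begin{enumerate}
\item If $\Lambda$ has no singularity, or has one with $I(\sigma)\ge0$, then $\|\Phi_te\|^{-1}\psi_t|_{\cN^s_e}$ is uniformly contracting.
\item If $I(\sigma)>0$ for every singularity in $\Lambda$, then $\|\Phi_te\|\,\psi_t|_{\cN^u_e}$ is uniformly expanding.
\item If $\Lambda$ has a singularity, then $\cN^0$ is a dominated sum of line bundles.
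\end{enumerate}
\end{Theorem}

In particular, $\Lambda$ is singular partially hyperbolic in the sense of \cite[Definition 6.1]{WY}. We need three lemmas.

\begin{Lemma}\label{Lem:mixing}
Suppose that $Y_n\to X$, and that $Y_n$ has hyperbolic periodic orbits $\gamma_n,\gamma_n'\subset U$ of indices $i$ and $j$, with $\gamma_n\to\Lambda$. Then $J$ contains $i$, $j$ and all the integers between them.
\end{Lemma}

\begin{proof}
Take generic $Z_n$ so close to $Y_n$ that both orbits persist and $\Lambda_{Z_n}\to\Lambda$. By Proposition~\ref{Pro:generic}, $\Lambda_{Z_n}$ is a Hausdorff limit of periodic orbits of any one of these indices.
\end{proof}

\begin{Lemma}\label{Lem:anchor}
Suppose that $I(\sigma)\ge0$ for some singularity $\sigma\in\Lambda$. Then $J$ is an interval containing $s-1$, and every $Y$ near $X$ is $(T,s-1)$-dominated.
\end{Lemma}

\begin{proof}
Let $Y$ be near $X$ and let $\gamma\subset U$ be a hyperbolic periodic orbit of $Y$. Shift the continuation of $\sigma$, away from $\gamma$, so that its saddle value becomes positive. The resulting field $Y'$ can be taken to tend to $X$ as $Y\to X$, uniformly in $\gamma$. By Lemma~\ref{Lem:Shilnikov} there are generic $Z_n\to Y'$ having in $U$ both the continuation of $\gamma$ and a periodic orbit of index $s-1$.

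Apply this to a sequence of orbits defining some $i\in J$. Lemma~\ref{Lem:mixing} shows that $J$ contains $s-1$ and all the integers between $i$ and $s-1$. This is the first assertion.

By Propositions~\ref{Pro:generic} and~\ref{Pro:Wen}, each $Z_n$ is $(T,s-1)$-dominated. In the limit, $\gamma$ has a $T$-dominated splitting of index $s-1$ for $Y'$, and hence for $Y$. This holds for all the hyperbolic periodic orbits in $U$ of all $Y$ in an open neighborhood of $X$. Lemma~\ref{Lem:perturb}(b) now gives the second assertion.
\end{proof}

\begin{Lemma}\label{Lem:measures}
Let $\mu$ be a regular ergodic measure on $\Lambda$, and let $\chi_1\le\cdots\le\chi_{d-1}$ be its exponents for $\psi_t$. Then $\chi_\alpha<0<\chi_{\beta+1}$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to exclude $\chi_\alpha\ge0$. Suppose that this inequality holds.

\begin{Claim}
Let $Y\in\cU$ equal $X$ near $\operatorname{supp}\mu$. There are $Z_n\to Y$ with hyperbolic periodic orbits in $U$, of index less than $\alpha$, whose measures converge to $\mu$.
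\end{Claim}

\begin{proof}[Proof of the Claim]
If $\mu$ is periodic, use Franks' lemma. Otherwise take the orbits $\gamma_n$ given by Lemma~\ref{Lem:perturb}(d). Their periods tend to infinity. If infinitely many have index less than $\alpha$, we are done. So we may assume that all have index at least $\alpha$, and that the bundles $\cN^{ss},\cN^c,\cN^{uu}$ of Proposition~\ref{Pro:Wen} have constant dimensions.

These splittings converge to a dominated splitting over the regular part of $\operatorname{supp}\mu$. For each non-zero bundle $\cN^*$, the functions $\log\|\psi_l|_{\cN^*}\|$ are uniformly bounded and converge uniformly away from the singularities. As $\mu$ is regular, their integrals converge.

Averaging the logarithm of the product in Proposition~\ref{Pro:Wen} over $\gamma_n$ and passing to the limit, we see that the exponents of $\mu$ on $\cN^{ss}$ are negative. Hence $\dim\cN^{ss}<\alpha$. Since $\Ind(\gamma_n)\ge\alpha$, it follows that $\dim\cN^{ss}=\alpha-1$, that $\dim\cN^c=1$, and that the exponent of $\gamma_n$ on $\cN^c$ is negative. This exponent converges to $\chi_\alpha\ge0$, so it tends to $0$. Franks' lemma makes it positive by a perturbation of size tending to $0$, and the index becomes $\alpha-1$.
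\end{proof}

If $\operatorname{supp}\mu=\Lambda$, take $Y=X$. The orbits of the Claim converge to $\Lambda$, against the minimality of $\alpha$.

Otherwise, Lemma~\ref{Lem:perturb}(b) gives $Y_n\to X$, equal to $X$ near $\operatorname{supp}\mu$, with hyperbolic periodic orbits $\gamma_n\to\Lambda$. Apply the Claim to each $Y_n$, with a perturbation so small that $\gamma_n$ persists and moves by less than $1/n$. Along a subsequence, Lemma~\ref{Lem:mixing} gives an element of $J$ less than $\alpha$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:fine}]
Item 3 follows from Lemma~\ref{Lem:anchor}, applied to $X$ or to $-X$.

For items 1 and 2 it suffices to check the signs of the exponents for each ergodic measure $\tilde\mu$ on $\tilde\Lambda$. Suppose first that $\tilde\mu$ projects to a regular measure. Then $\|\Phi_te\|=\|X(\varphi_t(x))\|/\|X(x)\|$ has exponent zero, by recurrence, and Lemma~\ref{Lem:measures} gives the required signs.

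Otherwise $\tilde\mu$ lies over a singularity. Under the assumption of either item, Lemma~\ref{Lem:anchor} applies, so Lemma~\ref{Lem:escape} holds for $X$ with $i=s-1$. Thus $\lambda_{s-1}<\lambda_s$, and the exponent of $\|\Phi_te\|$ is $\lambda_j$ for some $j\ge s$. The exponents of the quotient cocycle $\psi_t$ are the remaining $d-1$ numbers $\lambda_i$.

As $\alpha\le s-1$, the exponents on $\cN^s$ are $\lambda_1,\dots,\lambda_\alpha$. They are smaller than $\lambda_j$, which proves item 1. As $\beta\ge s-1$, an exponent on $\cN^u$ and $\lambda_j$ are two different entries of the list $\lambda_s,\dots,\lambda_d$. Their sum is at least the saddle value, which proves item 2.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{Thm:PH}]
Reversing time changes the sign of the saddle values. So the assumption of item 1 of Theorem~\ref{Thm:fine} holds for $X$ or for $-X$. By Lemma~\ref{Lem:criterion}, $\Lambda$ is partially hyperbolic.
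\end{proof}

\begin{thebibliography}{ABCDW}

\bibitem[ABCDW]{ABCDW} F. Abdenur, C. Bonatti, S. Crovisier, L. D\'\i az and L. Wen, Periodic points and homoclinic classes, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem[ABV]{ABV} J. Alves, C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, \emph{Invent. Math.} 140 (2000).

\bibitem[ABMR]{ABMR} A. Arbieto, W. Britto, C. Morales and E. Rego, Robust transitivity without sectional-hyperbolicity, arXiv:2603.16476.

\bibitem[BKR]{BKR} R. Bam\'on, J. Kiwi and J. Rivera-Letelier, Wild Lorenz like attractors, arXiv:math/0508045.

\bibitem[BDP]{BDP} C. Bonatti, L. D\'\i az and E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003).

\bibitem[BGV]{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

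\bibitem[BLY]{BLY} C. Bonatti, M. Li and D. Yang, A robustly chain transitive attractor with singularities of different indices, \emph{J. Inst. Math. Jussieu} 12 (2013).

\bibitem[BPV]{BPV} C. Bonatti, A. Pumari\~no and M. Viana, Lorenz attractors with arbitrary expanding dimension, \emph{C. R. Acad. Sci. Paris} 325 (1997).

\bibitem[BV]{BV} C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly contracting, \emph{Israel J. Math.} 115 (2000).

\bibitem[CLYZ]{CLYZ} S. Crovisier, A. da Luz, D. Yang and J. Zhang, On the notions of singular domination and (multi-)singular hyperbolicity, arXiv:2003.07099.

\bibitem[dL]{dL} A. da Luz, Singular robustly chain transitive sets are singular volume partial hyperbolic, arXiv:1810.09904.

\bibitem[GXYZ]{GXYZ} S. Gan, R. Xi, J. Yang and R. Zheng, Generic properties of vector fields identical on a compact set and codimension one partially hyperbolic dynamics, arXiv:2411.03629.

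\bibitem[GY]{GY} S. Gan and D. Yang, Morse--Smale systems and horseshoes for three dimensional singular flows, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018).

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[LGW]{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow, \emph{Discrete Contin. Dyn. Syst.} 13 (2005).

\bibitem[LP]{LP} C. Lizana and E. Pujals, Robust transitivity for endomorphisms, \emph{Ergodic Theory Dynam. Systems} 33 (2013).

\bibitem[MM]{MM} R. Metzger and C. Morales, Sectional-hyperbolic systems, \emph{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem[MPP]{MPP} C. Morales, M. Pacifico and E. Pujals, Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers, \emph{Ann. of Math.} 160 (2004).

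\bibitem[PR]{PR} C. Pugh and C. Robinson, The $C^1$ closing lemma, including Hamiltonians, \emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem[W1]{W1} L. Wen, On the $C^1$ stability conjecture for flows, \emph{J. Differential Equations} 129 (1996).

\bibitem[W2]{W2} L. Wen, Homoclinic tangencies and dominated splittings, \emph{Nonlinearity} 15 (2002).

\bibitem[W3]{W3} L. Wen, Generic diffeomorphisms away from homoclinic tangencies and heterodimensional cycles, \emph{Bull. Braz. Math. Soc.} 35 (2004).

\bibitem[WX]{WX} L. Wen and Z. Xia, $C^1$ connecting lemmas, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem[WY]{WY} X. Wen and D. Yang, On the partial hyperbolicity of robustly transitive sets with singularities, arXiv:2001.11724.

\bibitem[ZGW]{ZGW} S. Zhu, S. Gan and L. Wen, Indices of singularities of robustly transitive sets, \emph{Discrete Contin. Dyn. Syst.} 21 (2008).

\end{thebibliography}

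\end{document}
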